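\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[english]{babel}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Kernel}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[A degree count for free tangent sheaves]
      {A degree count for varieties with free tangent sheaves}
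\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ossler and Schr\"oer proved that a variety with free tangent sheaf that is
separably dominated by an abelian variety, without being one, can occur only in
characteristic two or three, and they found strong restrictions on the
dominating abelian variety. We give a short proof of their theorem, over
arbitrary ground fields. Multiplication by $p$ is written as a product of
endomorphisms with zero differential, and a comparison of degrees replaces both
the specialization to finite fields and the Weil Conjectures. The separability
assumption turns out to be superfluous.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Fix a field $k$ of characteristic $p\geq 0$, which in this introduction is
algebraically closed. Following R\"ossler and Schr\"oer \cite{RS}, we call a
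smooth proper scheme $X$ with $h^0(\O_X)=1$ a \emph{$T$-trivial variety} if its
tangent sheaf is free. Abelian varieties are the obvious examples. For $p=2$ and
$p=3$, Igusa \cite{Igusa} found others, by dividing a product of two elliptic
curves by a free action of a group of order $p$. Higher-dimensional versions
appear in the work of Joshi \cite{Joshi}. In the opposite direction, Mehta and
Srinivas \cite{MS} proved that an ordinary projective $T$-trivial variety has a
finite \'etale covering by an abelian variety, and Li \cite{Li} showed that for
$p\geq 3$ it is itself abelian.

The main theorem of R\"ossler and Schr\"oer (\cite{RS}, Theorem 3.8) needs no
ordinarity assumption. The purpose of this note is to give a simpler proof of
it.

\begin{maintheorem}
(See Thm.\ \ref{main}.)
Let $A\ra X$ be a finite separable surjection from an abelian variety onto a
$T$-trivial variety. If $X$ is not an abelian variety, then:
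\begin{enumerate}
\item We have $p=2$ or $p=3$.
\item There is a point of order $p$ on $A$, and $A$ is not simple.
\item If $p=3$, then $A$ has a non-zero supersingular quotient, and $X$ is not
ordinary.
\end{enumerate}
\end{maintheorem}

As in \cite{RS}, the heart of the matter is a statement on automorphisms. We
obtain it in a form somewhat sharper than loc.\ cit., Theorem 2.1, since the
order is bounded and ``supersingular'' becomes ``superspecial'':

\begin{maintheorem}
(See Thm.\ \ref{automorphisms}.)
Let $h$ be an automorphism of an abelian variety $A$, of finite order $r\geq 2$,
that induces the identity on $\Lie(A)$. Then $(p,r)$ is one of $(2,2)$, $(2,4)$,
$(3,3)$. In the last case $A/\Kernel(\id-h)$ is superspecial.
\end{maintheorem}

The proof in \cite{RS} spreads out $(A,h)$, specializes to finite fields, and
passes to $\FF_p$ by Weil restriction, so that Frobenius becomes an
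endomorphism. It then studies eigenvalues on $\ell$-adic cohomology, using the
Weil Conjectures, Kronecker's theorem on roots of unity, and the description of
supersingularity by Weil numbers. We need none of these steps, because the
Frobenius isogeny has a \emph{degree} over every field. Suppose for instance
that $r=p$. On $B=\Image(\id-h)$, say of dimension $d$, one has
$$
p\cdot\id=(\id-h)(\id-h^2)\cdots(\id-h^{p-1}).
$$
The left side has degree $p^{2d}$. Each factor on the right has zero
differential, hence degree at least $p^d$. Thus $p-1\leq 2$. For $p=3$ the same
equation shows that the Verschiebung has zero differential, which is Oort's
classical criterion for $B$ to be superspecial. There are two further shortcuts.
The point of order $p$ is read off from $A/B$, without group cohomology, and
imperfect ground fields are handled without Weil restriction.

Several ingredients are taken from \cite{RS}, although none of its results is
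assumed: the reduction of Theorem 1 to Theorem 2 by the Serre--Lang Theorem, the
argument for non-simplicity, and the remark that $\id-h$ factors over Frobenius.
The cyclotomic identity above also occurs there, as a relation among
eigenvalues. Its use in rigidity questions belongs to the tradition of Minkowski
and Serre, for which see Silverberg and Zarhin \cite{SZ}. The degree of $\id-h$
on $B$ is well known; a recent statement is in Shimada and Takamatsu (\cite{ST},
Lemmas 2.2 and 2.3). What we add is that these facts, combined inside $\End(B)$,
already suffice. Our comparisons refer to the version of \cite{RS} from March
2025; of the revision dated 15 April 2026 we have seen only the abstract and the
table of contents. The results of \cite{RS} on Albanese maps and liftings are
independent of the two theorems above and are not discussed here.

Here is the plan. Section \ref{Generalities} lists the classical facts that we
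quote, together with two routine consequences. Section \ref{Automorphisms}
contains the degree count. In Section \ref{T-trivial} we deduce the main theorem
over arbitrary fields, and then remove the separability assumption.

%===========================================================
\section{Generalities}
\label{Generalities}

From now on the ground field $k$ is arbitrary. We first fix terminology. A
smooth proper scheme $P$ is \emph{para-abelian} if it acquires the structure of
an abelian variety over some extension field. In this case $\Aut^0_{P/k}$ is an
abelian variety, and $P$ is a torsor under it (\cite{LS}, Section 5). Let $p>0$.
An abelian variety is \emph{superspecial} if over $k^\alg$ it is isomorphic to a
product of supersingular elliptic curves, and \emph{supersingular} if over
$k^\alg$ it is isogenous to such a product. A $T$-trivial variety $X$ of
dimension $n$ is \emph{ordinary} if the map
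$H^n(X^{(p)},\O_{X^{(p)}})\ra H^n(X,\O_X)$ induced by the relative Frobenius is
non-zero. This condition is unaffected by field extensions, and over perfect
fields it can be tested with the absolute Frobenius.

Let $A$ be an abelian variety of dimension $d$. We use three standard facts that
hold in every characteristic.

\begin{itemize}
\item[(A)] A morphism of abelian varieties is a homomorphism followed by a
translation. Multiplication by $m\geq 1$ on $A$ is an isogeny of degree $m^{2d}$
(\cite{Mumford}, Sections 4 and 6).
\item[(B)] (Serre--Lang) For $k=k^\alg$, a connected finite \'etale covering of
$A$ becomes, after a choice of origin, an isogeny of abelian varieties
(\cite{Mumford}, Section 18).
\item[(C)] (Poincar\'e, Chow) For each abelian subvariety $B\subset A$ there is
an isogeny $A\ra B\times A/B$. Each abelian subvariety of $A\otimes k^\alg$ is
defined over $k^\sep$ (\cite{Conrad}, Corollaries 3.20 and 3.21).
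\end{itemize}

The other three concern the case that $k=k^\alg$ and $p>0$. The relative
Frobenius $F:A\ra A^{(p)}$ is then an isogeny of degree $p^d$, and the
Verschiebung $V:A^{(p)}\ra A$ satisfies $V\circ F=p\cdot\id$.

\begin{itemize}
\item[(D)] A homomorphism $w:A\ra A'$ with $\Lie(w)=0$ vanishes on the Frobenius
kernel $A[F]$, and therefore factors over $F$ (\cite{DG}, Chapter II, \S7,
Theorem 3.5).
\item[(E)] (Oort) If $\Lie(V)=0$, then $A$ is superspecial. In \cite{Oort},
Theorem 2 the hypothesis reads $\dim_k\Hom(\alpha_p,A)=d$. Ours implies it: by
(D), the group scheme $A[F]$ is killed by both Frobenius and Verschiebung, so it
is isomorphic to $\alpha_p^{\oplus d}$.
\item[(F)] The \emph{$p$-rank} $\dim_{\FF_p}A[p](k)$ is invariant under
isogenies and additive in products. It equals $d$ if and only if Frobenius is
injective on $H^1(A,\O_A)$ (\cite{Mumford}, Section 15). The cup product
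identifies $\Lambda^dH^1(A,\O_A)$ with $H^d(A,\O_A)$ (\cite{Serre}, Chapter VII,
No.\ 21).
\end{itemize}

The following two lemmas will be needed only for $p=3$.

\begin{lemma}
\label{quotient}
If $A\otimes k^\alg$ contains a supersingular elliptic curve, then $A$ has a
non-zero supersingular quotient.
\end{lemma}

\begin{proof}
The sum of all one-dimensional supersingular abelian subvarieties of
$A\otimes k^\alg$ is non-zero, supersingular, and stable under $\Aut(k^\alg/k)$.
By (C) and Galois descent it comes from an abelian subvariety $S\subset A$.
Again by (C), there is a surjective homomorphism $A\ra S$.
\end{proof}

The next statement is known (compare \cite{MS}, Lemma 1.2), and has a quick
proof.

\begin{lemma}
\label{trace}
Let $k=k^\alg$, and let $f:A\ra X$ be a finite \'etale Galois covering of a
$T$-trivial variety. If $A$ contains a supersingular elliptic curve, then $X$ is
not ordinary.
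\end{lemma}

\begin{proof}
By (C) and (F), the $p$-rank of $A$ is less than $d$. So Frobenius kills a
non-zero vector of $H^1(A,\O_A)$, and hence all of $H^d(A,\O_A)$. The trace
$f_*(\O_A)\ra\O_X$ is surjective, because $f$ is \'etale. It commutes with
$p$-th powers, being the sum over the Galois conjugates. Since $\dim(X)=d$, it
induces a surjection $H^d(A,\O_A)\ra H^d(X,\O_X)$ that is compatible with
Frobenius. Thus Frobenius vanishes on the target as well.
\end{proof}

%===========================================================
\section{Automorphisms of abelian varieties}
\label{Automorphisms}

We now carry out the degree count. Let $A$ be an abelian variety over $k$, and
write $\Aut(A)$ for the group of automorphisms that respect the group law.

\begin{theorem}
\label{automorphisms}
Let $h\in\Aut(A)$ be of finite order $r\geq 2$, with $\Lie(h)=\id$. Then:
\begin{enumerate}
\item The pair $(p,r)$ is one of $(2,2)$, $(2,4)$, $(3,3)$.
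\item If $p=3$, then $\Image(\id-h)\simeq A/\Kernel(\id-h)$ is superspecial.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $k=k^\alg$. Suppose first that $r$ is a power of a prime $\ell$.
The abelian subvariety $B=\Image(\id-h^{r/\ell})$ is $h$-stable, of dimension
$d\geq 1$. The cyclotomic polynomial $\Phi_r(T)=(1-T^r)/(1-T^{r/\ell})$
annihilates $h|B$. So for a primitive $r$-th root of unity $\zeta$ there is a
ring homomorphism $\ZZ[\zeta]\ra\End(B)$ with $\zeta\mapsto h|B$. It turns the
identity $\ell=\Phi_r(1)=\prod_i(1-\zeta^i)$ into
\begin{equation}
\label{product}
\ell\cdot\id=\prod_{i\in(\ZZ/r\ZZ)^\times}(\id-h^i)\qquad\text{in $\End(B)$.}
\end{equation}
Each factor on the right induces zero on the non-zero vector space
$\Lie(B)\subset\Lie(A)$. Hence $\ell=0$ in $k$, that is, $\ell=p$. The factors
are isogenies, because their product is one. By (D) they factor over $F$, so
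each has degree at least $p^d$. Taking degrees in \eqref{product} gives
$$
p^{2d}\geq p^{d\varphi(r)},
$$
where $\varphi$ is Euler's function. Thus $\varphi(r)\leq 2$, and the $p$-power
$r$ equals $2$, $3$ or $4$.

For general $r$, apply this to the powers of $h$ that have prime order. It
follows that $p$ is the only prime divisor of $r$, so we are in the case just
treated. This proves (i).

Now let $p=3$. Then $r=3$ and $B=\Image(\id-h)$. By (D), we can write
$\id-h=u\circ F$ on $B$, for some $u:B^{(p)}\ra B$. Equation \eqref{product}
becomes $V\circ F=(\id-h^2)\circ u\circ F$. Cancelling the isogeny $F$ we get
$V=(\id-h^2)\circ u$, and hence $\Lie(V)=0$. So $B$ is superspecial by (E).
\end{proof}

All three pairs occur, already for elliptic curves over $k^\alg$. For $p=3$ the
map $(x,y)\mapsto(x+1,y)$ on $y^2=x^3-x$ has order three and fixes $dx/y$. For
$p=2$ the map $(x,y)\mapsto(x+1,y+x+\omega)$ on $y^2+y=x^3$, where
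$\omega^2+\omega=1$, has order four and fixes $dx$. Its square has order two.

%===========================================================
\section{\texorpdfstring{$T$}{T}-trivial varieties}
\label{T-trivial}

We can now prove the theorem of R\"ossler and Schr\"oer, in the generality of
\cite{RS}, Theorem 3.8.

\begin{theorem}
\label{main}
Let $f:P\ra X$ be a finite surjection onto a $T$-trivial variety over $k$.
Assume that $P$ is para-abelian over the field $k'=H^0(P,\O_P)$, that the
extension $k(X)\subset k(P)$ is separable, and that $X$ is not para-abelian. Set
$A=\Aut^0_{P/k'}$. Then:
\begin{enumerate}
\item We have $p=2$ or $p=3$.
\item The group scheme $A[p]$ is disconnected, and $A$ is not geometrically
simple.
\item If $p=3$, then $A$ has a non-zero supersingular quotient, and $X$ is not
ordinary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{quotient}, the first claim in (iii) may be replaced by the claim
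that $A$ contains a supersingular elliptic curve over the algebraic closure. We
prove the theorem in this form. Note that all assertions about $A$ now depend
only on its geometric isogeny class.

\medskip\noindent
\textbf{Step 1:} \emph{Reduction to an algebraically closed field.}
The scheme $X'=X\otimes_kk'$ is integral, of the same dimension as $P$. So the
finite $k'$-morphism $P\ra X'$ induced by $f$ is surjective. It is generically
\'etale, because $k(X')$ lies between $k(X)$ and $k(P)$. These properties
persist over an algebraic closure of $k'$, where $X'$ remains $T$-trivial and by
hypothesis does not become an abelian variety. The conclusions can be checked
over this field. We may therefore assume $k=k'=k^\alg$, and identify $P$ with
$A$.

\medskip\noindent
\textbf{Step 2:} \emph{Reduction to a free quotient $X=A/G$.}
The map $f^*(\Omega^1_{X/k})\ra\Omega^1_{A/k}$ between free sheaves is given by
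a square matrix with entries in $H^0(A,\O_A)=k$. It is invertible at the generic
point, hence everywhere, so $f$ is \'etale. By (B), its Galois closure is an
abelian variety isogenous to $A$. Replacing $A$ by this, we may assume $X=A/G$
for a finite group $G$ acting freely. A basis of the free sheaf $\Omega^1_{X/k}$
pulls back to a basis of $\Omega^1_{A/k}$, so $G$ fixes every global $1$-form on
$A$.

\medskip\noindent
\textbf{Step 3:} \emph{Analysis of a single element of $G$.}
Since $X$ is not an abelian variety, $G$ does not consist of translations. A
finite group is generated by its elements of prime power order, so some $g\in G$
of prime power order $q$ is not a translation. Using (A), write
$$
g(x)=h(x)+a\qquad\text{with $h\in\Aut(A)$ and $a\in A(k)$.}
$$
Then $h\neq\id$ and $h^q=\id$. The global $1$-forms are fixed by $g$ and by
translations, hence by $h$, which means $\Lie(h)=\id$. Theorem
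\ref{automorphisms} now gives (i), and shows that $q$ is a power of $p$.

Set $B=\Image(\id-h)\neq 0$. The equation $g(x)=x$, that is $a=x-h(x)$, has no
solution. Hence $a\notin B$. In particular $B\neq A$, so $A$ is not simple. On
$A/B$, the map $g$ induces the translation by the class $\bar{a}\neq 0$, and
$g^q=\id$ yields $q\bar{a}=0$. Thus $A/B$ has positive $p$-rank. By (C) and (F)
so does $A$, which proves (ii).

If $p=3$, then $B$ is a non-empty product of supersingular elliptic curves, by
Theorem \ref{automorphisms}. Together with Lemma \ref{trace} this gives (iii).
\end{proof}

We close with a complement. The constant matrix from Step 2 also controls
inseparable maps, by the usual device of dividing out the kernel of the
differential.

\begin{proposition}
\label{inseparable}
Theorem \ref{main} remains true without the assumption that $k(X)\subset k(P)$
is separable.
\end{proposition}

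\begin{proof}
As in Step 1 we may assume $k=k'=k^\alg$ and $P=A$, and of course $p>0$. It
suffices to factor $f$ into an isogeny $A\ra A'$ and a finite \'etale map
$A'\ra X$, because Steps 2 and 3 then apply to $A'$. We use induction on
$\deg(f)$.

The differential $\Theta_{A/k}\ra f^*(\Theta_{X/k})$ is given by a constant
square matrix. Its kernel is therefore $\lieh\otimes_k\O_A$, where
$\lieh\subset\Lie(A)$ is the space of invariant derivations that annihilate
$f^{-1}(\O_X)$. If $\lieh=0$, then $f$ is \'etale. Otherwise, note that $\lieh$
is closed under brackets and $p$-th powers. So $\lieh=\Lie(H)$ for a non-trivial
subgroup scheme $H\subset A[F]$ (\cite{DG}, Chapter II, \S7). The abelian
variety $A/H$ has the same underlying space as $A$, and its structure sheaf
consists of the functions annihilated by $\lieh$. Hence $f$ factors over a
finite surjection $A/H\ra X$ of smaller degree.
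\end{proof}

%===========================================================
\begin{thebibliography}{99}

\bibitem{Conrad}
B.\ Conrad:
Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem.
Enseign.\ Math.\ 52 (2006), 37--108.

\bibitem{DG}
M.\ Demazure, P.\ Gabriel:
Groupes alg\'ebriques.
Masson, Paris, 1970.

\bibitem{Igusa}
J.-I.\ Igusa:
On some problems in abstract algebraic geometry.
Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ 41 (1955), 964--967.

\bibitem{Joshi}
K.\ Joshi:
On varieties with trivial tangent bundle in characteristic $p>0$.
Nagoya Math.\ J.\ 242 (2021), 35--51.

\bibitem{LS}
B.\ Laurent, S.\ Schr\"oer:
Para-abelian varieties and Albanese maps.
Bull.\ Braz.\ Math.\ Soc.\ 55 (2024), 1--39.

\bibitem{Li}
K.-Z.\ Li:
Differential operators and automorphism schemes.
Sci.\ China Math.\ 53 (2010), 2363--2380.

\bibitem{MS}
V.\ Mehta, V.\ Srinivas:
Varieties in positive characteristic with trivial tangent bundle.
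Compositio Math.\ 64 (1987), 191--212.

\bibitem{Mumford}
D.\ Mumford:
Abelian varieties.
Oxford University Press, London, 1970.

\bibitem{Oort}
F.\ Oort:
Which abelian surfaces are products of elliptic curves?
Math.\ Ann.\ 214 (1975), 35--47.

\bibitem{RS}
D.\ R\"ossler, S.\ Schr\"oer:
Varieties with free tangent sheaves.
Preprint, arXiv:2503.12585, version dated 14 March 2025.

\bibitem{Serre}
J.-P.\ Serre:
Algebraic groups and class fields.
Springer, New York, 1988.

\bibitem{ST}
R.\ Shimada, T.\ Takamatsu:
Beyond Oort's conjecture I: Dimension of moduli of abelian varieties with extra
automorphisms.
Preprint, arXiv:2612.24293, 2026.

\bibitem{SZ}
A.\ Silverberg, Yu.\ Zarhin:
Variations on a theme of Minkowski and Serre.
J.\ Pure Appl.\ Algebra 111 (1996), 285--302.

\end{thebibliography}
\end{document}
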